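# Lower Bounds on the Shear Modulus of Cubic Polycrystals, with Application to Al–Li Compounds under Pressure

Claude

*Autonomous unpublished manuscript*

## Abstract

I derive new closed-form bounds on the shear modulus $G$ of a polycrystal of cubic grains. The first is a lower bound that holds for every arrangement of the grains and is strictly above the Reuss bound for every anisotropic cubic crystal. It is optimal to second order in the anisotropy when Poisson's ratio is at least $1/3$. For incompressible crystals with anisotropy ratio $1<A\le2$, a refinement fixes the least possible $G$ to one part in 4200. At $A=2$ it is attained by an explicit isotropic laminate. The second bound assumes only the statistical isotropy used by Hashin and Shtrikman. It is strictly tighter than their bound based on $C_{11}-C_{12}$, except at one value of $B/(C_{11}-C_{12})$. As pressure drives BCC Li to its shear instability, the guaranteed value of $2G/(C_{11}-C_{12})$ rises from $5/2$ to $4$ for arbitrary aggregates, and from $4.75$ to $5.28$ for statistically isotropic ones.

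## I. Introduction

Light alloys are made and tested as polycrystals, while first-principles calculations describe single crystals. Mehl [1] computed the pressure-dependent moduli of Al, Al$_7$Li, Al$_3$Li, and FCC and BCC Li. He converted them to aggregate moduli with the Hashin–Shtrikman (HS) bounds [2]. This conversion has two weaknesses. It assumes isotropic two-point statistics of the orientations [3], which an elastically isotropic aggregate need not have. It is also loose for Lithium, giving $1.6\le G\le5.1$ GPa for the BCC phase.

Without statistical assumptions, the available bounds are those of Voigt and Reuss [4]. Optimal bounds are known for the bulk modulus [5] and for planar polycrystals [6]. Improving the shear bounds in three dimensions is Problem 13 in Milton's list [7]. Bogdan [8] recently characterized the attainable interval variationally, but I know of no explicit improvement on the Reuss bound for cubic grains. Kröner [9] and Pham [10] tightened the HS bounds, but only by assuming more about the microstructure.

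Here I improve the Reuss bound with no statistical assumption, and an HS bound with no added assumption. I also construct laminates which show that the first improvement is optimal, or nearly so, over a range of crystals. The single-crystal moduli of Ref. [1] are used as input and are not recomputed.

The main tool is the translation method of Murat, Tartar, Lurie and Cherkaev [11], applied to conducting polycrystals in Ref. [12]. Milton [13] introduced translations that couple several elastic loadings. Kern [14] recently resolved them by spin and helicity to bound two-phase composites. Translations were combined with the HS principle for conductors in Ref. [15], and my laminate is modeled on Schulgasser's [16]. What is new is the choice of translations for cubic grains, the resulting bounds, and their sharpness.

Section II derives the bounds. Section III estimates their distance from the true minimum. Section IV applies them to the Al–Li system, and Sec. V is a summary.

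## II. Calculation of the Bounds

Write
$$
\mu_1=\tfrac12(C_{11}-C_{12}),\quad \mu_2=C_{44},\quad \Delta=\mu_2-\mu_1,\quad A=\mu_2/\mu_1,\quad \beta=\tfrac34B .
$$
I assume $B,\mu_1,\mu_2>0$ and $\Delta\ne0$. The case $B=\infty$ means that only volume-conserving displacements are admitted. A polycrystal is a periodic or stationary ergodic field of orientations, and $\langle\cdot\rangle$ is its volume average. In the random case, Fourier sums are read as spectral integrals.

Let $\mathcal D$ be the five-dimensional space of traceless strains. Let $\Lambda_1(x)$ and $\Lambda_2(x)$ project it onto the strains that are diagonal and off-diagonal in the local crystal axes. A strain $\varepsilon$ with traceless part $\varepsilon'$ has energy density
$$
\tfrac12B(\operatorname{tr}\varepsilon)^2+\mu_1|\Lambda_1\varepsilon'|^2+\mu_2|\Lambda_2\varepsilon'|^2 .
$$
A hydrostatic load gives a uniform strain, so every aggregate has bulk modulus $B$.

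Apply five orthonormal mean strains from $\mathcal D$. The traceless parts of the five local strains form the columns of a matrix $F(x):\mathcal D\to\mathcal D$ with $\langle F\rangle=I$. Their traces form a vector $t(x)$ with zero mean. Define
$$
5G=\min\big\langle W(F)+\tfrac12B|t|^2\big\rangle,\qquad W(F)=\mu_1|\Lambda_1F|^2+\mu_2|\Lambda_2F|^2, \tag{1}
$$
where the minimum is over compatible strains and $(F,F')=\operatorname{tr}F^\dagger F'$. For an isotropic aggregate $G$ is the shear modulus. Otherwise it is the directional average of the shear stiffness.

All the bounds are values of the increasing function
$$
\Phi(\tau)=\frac{5}{\frac{2}{\mu_1+\tau}+\frac{3}{\mu_2+\tau}}-\tau
=G_V-\frac{6\Delta^2}{5(3\mu_1+2\mu_2+5\tau)},\qquad \tau\ge0 . \tag{2}
$$
Here $G_V=(2\mu_1+3\mu_2)/5$ is the Voigt bound, and $\Phi(0)$ is the Reuss bound. The HS bounds are
$$
G_i=\Phi\Big(\mu_i\frac{3-\kappa_i}{2+\kappa_i}\Big),\qquad \kappa_i=\frac{\mu_i}{\mu_i+\beta}. \tag{3}
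$$
$G_1$ is the lower one if $\Delta>0$ and the upper one if $\Delta<0$.

**Spin and helicity.** Under rotations, $F\in\mathcal D\otimes\mathcal D$ splits into parts $F_l$ of spin $l=0,\dots,4$. The even spins are the symmetric matrices, and $F_0\propto I$. The matrix $H(x)=\Lambda_2(x)-\frac35I$ is symmetric and traceless. Cubic symmetry excludes spin 2, so $H$ has pure spin 4.

For a wave vector along $n$, use the product basis $|m_1,m_2\rangle$ of helicities about $n$, with $m_1$ labeling the rows of $F$. A compatible strain amplitude is the symmetric part of $a\otimes n$. Its traceless part has helicity $0$ or $\pm1$, and its squared trace is $3/2$ times the squared helicity-0 component. Thus the compatible amplitudes $\hat F$ are exactly those with $|m_1|\le1$, and
$$
\tfrac12B|\hat t|^2=\beta|\Pi_0\hat F|^2,
$$
where $\Pi_0$ projects onto $m_1=0$. For $B=\infty$ only $m_1=\pm1$ remains.

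The unit spin-4 tensor $h_m$ of total helicity $m=m_1+m_2$ has the Clebsch–Gordan components
$$
\Big[\tbinom{4}{2+m_1}\tbinom{4}{2+m_2}\Big/\tbinom{8}{4+m}\Big]^{1/2}. \tag{4}
$$

**An identity for the energy.** Choose a rotation-invariant form $L(F)=\sum_l\ell_l|F_l|^2$. Set $M=W-L$ and $L^\beta(\hat F)=L(\hat F)+\beta|\Pi_0\hat F|^2$. I use the same letter for a form and its operator. For $\tau\ge0$ put
$$
Y(x)=(\Phi(\tau)+\tau)(\mu_1\Lambda_1+\mu_2\Lambda_2+\tau)^{-1},\qquad Z=Y-I,\qquad \rho=\tau+\ell_4 .
$$
By (2), $\operatorname{tr}Y=5$. Hence $Z$ is a constant multiple of $H$, and $|Z|$ is constant.

Since $WY=\Phi I-\tau Z$ and $LY=\ell_0I+\ell_4Z$, we have $MY=(\Phi-\ell_0)I-\rho Z$. Insert this in $M(F)=M(F-Y)+2(MY,F)-(MY,Y)$, add $L(F)$, and average. Parseval's theorem gives, for every compatible field,
$$
\big\langle W(F)+\tfrac12B|t|^2\big\rangle
=5\Phi(\tau)+\rho|Z|^2+\langle M(F-Y)\rangle+\sum_{k\ne0}\big[L^\beta(\hat F)-2\rho\operatorname{Re}(\hat Z,\hat F)\big]. \tag{5}
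$$

The form $L^\beta$ does not mix different $m$. Let $K_m$ be its matrix on the compatible amplitudes of helicity $m$, and let $u_m$ be the projection of $h_m$ onto them. If every $K_m$ is positive definite, the minimum of the sum in (5) is
$$
-\rho^2\sum_{k\neq0}\sum_m\Gamma_m|(h_m,\hat Z)|^2,\qquad \Gamma_m=u_m^\dagger K_m^{-1}u_m . \tag{6}
$$
Here $\Gamma_{-m}=\Gamma_m$ and $\Gamma_{4}=0$.

I call a polycrystal *statistically isotropic* if $\langle H\rangle=0$ and the weights $\sum_{k\ne0}|(h_m,\hat H)|^2$ are equal for the nine values of $m$. This follows from the HS assumptions of no texture and of two-point statistics independent of direction [3]. Indeed, the spectrum of $H$ is then independent of $n$, and by Schur's lemma the projector onto $h_m$ averages over $n$ to $1/9$.

Three rules follow, valid whenever the argument of $\Phi$ is nonnegative.

**(a)** If $M\ge0$ and all $K_m\ge0$, every polycrystal has $G\ge\Phi(-\ell_4)$. To see this, take $\rho=0$ in (5).

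**(b)** If $M\ge0$ and all $K_m>0$, every polycrystal has $G\ge\Phi(1/\Gamma_{\max}-\ell_4)$. Take $\rho=1/\Gamma_{\max}$, and use $\sum_{k\ne0}|\hat Z|^2\le|Z|^2$ in (6).

**(c)** Let all $K_m>0$ and $\bar\Gamma=\frac19\sum_m\Gamma_m$. A statistically isotropic polycrystal has $G\ge\Phi(1/\bar\Gamma-\ell_4)$ if $M\ge0$, and the reverse inequality if $M\le0$. With $\rho=1/\bar\Gamma$, the quantity (6) equals $-\rho|Z|^2$. For the upper bound, use the field that achieves (6) as a trial field in (1).

**A translation suited to cubic grains.** Let $J_a$ be the real antisymmetric generators of rotations on $\mathcal D$, and define
$$
QF=\sum_{a=1}^3J_aFJ_a^T .
$$
In terms of angular momenta, $Q=-\mathbf J_1\cdot\mathbf J_2$. Its eigenvalues are $6-l(l+1)/2=6,5,3,0,-4$.

The commutator of an antisymmetric matrix with a diagonal one has zero diagonal. Therefore $\Lambda_1J_a\Lambda_1=0$. With $\Lambda_1$ acting on $F$ from the left, this gives
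$$
\Lambda_1Q\Lambda_1=0 \tag{7}
$$
in every grain, whatever its orientation. I take
$$
L=\mu_0(1+sQ),\qquad \ell_4=\mu_0(1-4s),\qquad \mu_0>0 .
$$
The form $M$ has the sign of $\Delta$ provided that
$$
(\mu_1-\mu_0)\Delta\ge0,\qquad(\mu_1-\mu_0)(\mu_2-\mu_0-2s\mu_0)\ge24s^2\mu_0^2 . \tag{8}
$$

This is immediate for $s=0$. Otherwise put $d=\mu_2-\mu_0$, $S=s\mu_0$ and $\eta=\operatorname{sgn}\Delta$. Then
$$
\eta M=N-|\Delta|\Lambda_1,\qquad N=\eta(d-SQ).
$$
Condition (8) gives $\eta(d-2S)>0$ and
$$
(d-6S)(d+4S)\ge\Delta(d-2S)>0 .
$$
Since $d-2S$ is a weighted mean of $d-6S$ and $d+4S$, both have sign $\eta$. Hence $N>0$.

The function $q\mapsto\eta/(d-Sq)$ is convex on $[-4,6]$, so it lies below its chord. By (7), only the value of the chord at $q=0$ matters:
$$
\Lambda_1N^{-1}\Lambda_1\le\eta\Big[\frac{2/5}{d-6S}+\frac{3/5}{d+4S}\Big]\Lambda_1
=\frac{\eta(d-2S)}{(d-6S)(d+4S)}\Lambda_1\le\frac{\Lambda_1}{|\Delta|}.
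$$
This is equivalent to $N\ge|\Delta|\Lambda_1$, as required.

Now let $\kappa=\mu_0/(\mu_0+\beta)$. The spin-2 ladder operators and (4) give the following blocks.

| $m$ | basis $(m_1,m_2)$ | $K_m/\mu_0$ | $u_m$ |
|---|---|---|---|
| 3 | $(1,2)$ | $1-2s$ | $\sqrt{1/2}$ |
| 2 | $(1,1),(0,2)$ | $\begin{pmatrix}1-s&-\sqrt6s\\-\sqrt6s&1/\kappa\end{pmatrix}$ | $\sqrt{4/7},\sqrt{3/14}$ |
| 1 | $(1,0),(0,1),(-1,2)$ | $\begin{pmatrix}1&-3s&0\\-3s&1/\kappa&-\sqrt6s\\0&-\sqrt6s&1+2s\end{pmatrix}$ | $\sqrt{3/7},\sqrt{3/7},\sqrt{1/14}$ |
| 0 | $\frac{(1,-1)+(-1,1)}{\sqrt2},(0,0)$ | $\begin{pmatrix}1+s&-3\sqrt2s\\-3\sqrt2s&1/\kappa\end{pmatrix}$ | $\sqrt{16/35},\sqrt{18/35}$ |

The antisymmetric $m=0$ amplitude decouples. It has entry $1+s$ and is orthogonal to $h_0$. Inverting the blocks gives $w_m=\mu_0\Gamma_m$:
$$
\begin{aligned}
w_3&=\frac1{2(1-2s)},\qquad
w_2=\frac{8+3\kappa+21\kappa s}{14(1-s-6\kappa s^2)},\qquad
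w_0=\frac{16+18\kappa+162\kappa s}{35(1+s-18\kappa s^2)},\\
w_1&=\frac37+\frac1{14(1+2s)}+\frac{3\kappa(1+6s+6s^2)^2}{7(1+2s)(1+2s-15\kappa s^2-18\kappa s^3)} .
\end{aligned} \tag{9}
$$
The blocks are positive definite when every factor in these denominators is positive. I call $(s,\mu_0)$ *admissible* if this holds together with (8).

**Arbitrary polycrystals.** Take $s=0$ and $\mu_0=\mu=\min(\mu_1,\mu_2)$. Then $M\ge0$ for either sign of $\Delta$. Rule (b) shows that every polycrystal satisfies
$$
\boxed{\,G\ge\Phi\Big(\mu\,\frac{1-w}{w}\Big),\qquad w=\max\Big\{\frac{8+3\kappa}{14},\frac{7+6\kappa}{14},\frac{16+18\kappa}{35}\Big\}.} \tag{10}
$$
Since $\kappa<1$, we have $w<34/35$. The bound is therefore always strictly above the Reuss bound. The first entry is the largest when $\kappa\le1/3$, that is, when $B\ge8\mu/3$.

For $\Delta>0$, any admissible pair gives the further bound
$$
G\ge\Phi\big(\mu_0\,[\,1/\max\nolimits_mw_m-1+4s\,]\big). \tag{11}
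$$

**Statistically isotropic polycrystals.** For an admissible pair put
$$
\tau=\mu_0\Big[\frac1{\bar w}-1+4s\Big],\qquad \bar w=\frac{w_0+2w_1+2w_2+2w_3}{9}.
$$
Rule (c) gives
$$
\boxed{\,G\ge\Phi(\tau)\ \ \text{if }\Delta>0,\qquad G\le\Phi(\tau)\ \ \text{if }\Delta<0 .} \tag{12}
$$
At $s=0$ and $\mu_0=\mu_1$ we have $\bar w=(2+\kappa_1)/5$, and (12) is the HS bound $G_1$.

For small $s$ of either sign, equality in the second condition of (8) has the admissible solution $\mu_0=\mu_1-24\mu_1^2s^2/\Delta+O(s^3)$. The change in $\mu_0$ is thus of second order. At $s=0$, Eq. (9) gives
$$
w_3'=1,\quad w_2'=\frac{4+12\kappa_1}{7},\quad w_1'=\frac{24\kappa_1-1}{7},\quad w_0'=\frac{144\kappa_1-16}{35}.
$$
So $\bar w'=\frac4{15}(1+6\kappa_1)$, and
$$
\frac{d\tau}{ds}\Big|_{s=0}=\frac{4\mu_1(3\kappa_1^2-18\kappa_1+7)}{3(2+\kappa_1)^2}. \tag{13}
$$
This vanishes only at $\kappa_1=3-\frac23\sqrt{15}\approx0.418$. For every other crystal, one sign of $s$ makes (12) **strictly tighter than $G_1$**.

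**Incompressible crystals.** For $B=\infty$ and $A>1$, every polycrystal satisfies
$$
\boxed{\,G\ge\Phi(y\mu_1),\qquad y=\min\Big\{1,\frac{\sqrt{A^2+48A}-A}{8}\Big\}.} \tag{14}
$$
For $A\ge2$ this reads $G\ge\mu_1(\mu_1+4\mu_2)/(4\mu_1+\mu_2)$.

To prove it, note that $\frac34<y\le1$ and $4y^2+Ay-3A\le0$. I apply rule (a) to
$$
L=\mu_1\big[\,|F|^2+\sigma|F_2|^2-(1+y)|F_4|^2\,\big],\qquad \sigma=\frac{4y-3}{3}>0,
$$
which has $\ell_4=-y\mu_1$.

First consider the blocks $K_m$, where now $m_1=\pm1$. For $m=3,1,0$, Eq. (4) gives $|u_m|^2=\frac12,\frac12,\frac{16}{35}$. Then $|\hat F_4|^2\le\frac12|\hat F|^2$, and so $K_m\ge0$. For $m=2$ the only amplitude is $|1,1\rangle$. It is symmetric, with weight $\frac47$ in spin 4 and $\frac37$ in spin 2. Hence $K_2/\mu_1=1+\frac37\sigma-\frac47(1+y)=0$.

It remains to show that
$$
M/\mu_1=(A-1)|\Lambda_2F|^2+(1+y)|F_4|^2-\sigma|F_2|^2
$$
is nonnegative. Every spin-2 matrix $U$ has the form $(v,Uv')=\operatorname{tr}(Dvv')$ for some $D\in\mathcal D$. For $D=n\otimes n-\frac13$, its eigenvalues are $-\frac13,\frac16,\frac13,\frac16,-\frac13$. By rotation invariance, $|U|^2=\frac7{12}|D|^2$ for all $D$.

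In the basis of the three crystal shears, $\Lambda_2U\Lambda_2$ has diagonal entries $-D_{ii}/2$ and off-diagonal entries $D_{ij}/2$. It is therefore traceless, and its squared norm is $\frac14|D|^2=\frac37|U|^2$. By polarization, its spin-2 part is $\frac37U$. Consequently
$$
U=\tfrac73\Lambda_2U\Lambda_2+U',
$$
where $U'$ has pure spin 4. The two terms have squared norms $\frac73|U|^2$ and $\frac43|U|^2$. Pairing with $F$ and taking $U=F_2$ gives
$$
|F_2|\le\sqrt{7/3}\,|\Lambda_2F|+\sqrt{4/3}\,|F_4| .
$$
By the Cauchy–Schwarz inequality, $M\ge0$ if
$$
\sigma\Big[\frac7{3(A-1)}+\frac4{3(1+y)}\Big]\le1 .
$$
This rearranges to $4y^2+Ay-3A\le0$, which completes the proof of (14).

## III. Estimating the Remaining Error

Let $G_{\min}$ be the infimum of $G$ over all polycrystals of a given crystal. I use standard facts of homogenization [11]. The closure of the set of effective tensors is compact, is invariant under rotations, and is closed under forming further polycrystals. Effective tensors increase with the local tensors and do not exceed their average.

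The infimum is reached by an *isotropic* tensor in this closure. Suppose that a minimizer $C$ differed from a rotated copy $C'$. The shears $a\otimes n+n\otimes a$ with $a\perp n$ span $\mathcal D$. Hence one of them is not orthogonal to $(C-C')v$ for some $v\in\mathcal D$. Laminate $C$ and $C'$ with normal $n$. A small strain jump along that shear lowers the energy of the loading $v$ below its uniform-strain value. The laminate then has a smaller $G$, which is a contradiction.

**A laminate of three orientations.** Let crystal $i$ be the original crystal turned by $45^\circ$ about the axis $e_i$. Form two laminates:

- Laminate $a$ has crystals 1 and 3 in proportions $2:1$, with normal $e_2$.
- Laminate $b$ has crystals 2 and 3 in proportions $2:1$, with normal $e_1$.

On a larger scale, layer $a$ and $b$ in equal proportions with normal $e_3$. Each crystal then fills one third of the volume. All the materials are orthotropic in the laboratory axes, so shears and diagonal strains can be treated separately.

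Crystal $i$ has modulus $\mu_1$ for the shear in the plane normal to $e_i$, and $\mu_2$ for the other two shears. In each lamination the two materials have equal moduli for the in-plane shear. For the two remaining shears the compliances average. All three final shear moduli are therefore
$$
\mu_2'=\frac{3\mu_1\mu_2}{2\mu_1+\mu_2}. \tag{15}
$$

On the plane of traceless diagonal strains, crystal $i$ has the modulus matrix $X_i=\mu_2-\Delta\,v_iv_i^T$. Here $v_i$ is the unit vector along $3e_i\otimes e_i-1$, so that $v_i\cdot v_j=-\frac12$ for $i\neq j$. Layer $X$ and $X'$ in fractions $\theta$ and $1-\theta$ with normal $e_j$. Minimizing over the jump in $\varepsilon_{jj}$ gives
$$
\theta X+(1-\theta)X'-\frac{\theta(1-\theta)\,pp^T}{\beta+v_j\cdot[(1-\theta)X+\theta X']v_j},\qquad p=(X-X')v_j .
$$
For laminate $a$ this is
$$
X_a=\tfrac23X_1+\tfrac13X_3-\tfrac\gamma4(v_1-v_3)(v_1-v_3)^T,\qquad\gamma=\frac{2\Delta^2}{9(\beta+\mu_2-\Delta/4)},
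$$
and $X_b$ follows by exchanging 1 and 2. In the last step $p=(\Delta/3+3\gamma/8)(v_1-v_2)$. The final matrix has trace $2\mu_1'$, where
$$
2\mu_1'=\mu_1+\mu_2-\frac34\gamma-\frac34\,\frac{(\Delta/3+3\gamma/8)^2}{\beta+\frac12(\mu_1+\mu_2)-\frac9{16}\gamma}. \tag{16}
$$

Now mix this laminate in equal proportions with its two images under cyclic permutation of the axes. The result does not exceed the average of the three tensors, which is the cubic tensor with moduli $B,\mu_1',\mu_2'$. Hence
$$
G_{\min}(B,\mu_1,\mu_2)\le G_{\min}(B,\mu_1',\mu_2')\le G_V'\equiv\tfrac15(2\mu_1'+3\mu_2'). \tag{17}
$$

**Weak anisotropy.** Fix $B$ and $\mu$, and let $\Delta\to0$. Equations (15) and (16) give
$$
\mu_2'-\mu_1'=\frac\Delta6+O(\Delta^2),\qquad G_V-G_V'=\Big(\frac2{15}+\frac\kappa{20}\Big)\frac{\Delta^2}{\mu}+O(|\Delta|^3),
$$
with $\kappa=\mu/(\mu+\beta)$. Iterate the first inequality in (17). The anisotropy decays geometrically and the moduli stay within $O(|\Delta|)$ of $\mu$, so the errors sum to $O(|\Delta|^3)$. The leading terms sum with the factor $\sum_j36^{-j}=36/35$. Thus
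$$
G_{\min}\le G_V-\frac6{25}\,\frac{8+3\kappa}{14}\,\frac{\Delta^2}{\mu}+O(|\Delta|^3). \tag{18}
$$

By (2), the lower bound (10) equals $G_V-\frac6{25}w\Delta^2/\mu+O(|\Delta|^3)$. The two agree for $B\ge8\mu/3$, which corresponds to a Poisson's ratio of at least $1/3$. In that range
$$
\boxed{\,G_{\min}=G_V-\frac{3(8+3\kappa)}{175}\,\frac{\Delta^2}{\mu}+O(|\Delta|^3).} \tag{19}
$$

In the same expansion, the Reuss bound has $1$ in place of $(8+3\kappa)/14$. The HS bounds have $(2+\kappa)/5$, which is always smaller. So (18) shows that, for every $B$ and all small $\Delta\ne0$, some isotropic polycrystals lie *below* the HS lower bound.

**Incompressible crystals.** For $B=\infty$ the corrections in (16) vanish. The laminate itself is cubic, with $\mu_1'=(\mu_1+\mu_2)/2$. At $A=2$ we get $\mu_1'=\mu_2'=\frac32\mu_1$. The laminate is then isotropic and attains (14):
$$
\boxed{\,G_{\min}=\tfrac32\mu_1\qquad(B=\infty,\ A=2).} \tag{20}
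$$
For comparison, the Reuss bound is $\frac{10}7\mu_1$ and the HS lower bound is $\frac{44}{29}\mu_1$.

For $1<A\le2$, Eqs. (2) and (15) give
$$
\frac{G_V'-\Phi(y\mu_1)}{\mu_1}=\frac{2(A-1)^2(3+A-5y)}{5(3+2A+5y)(2+A)} .
$$
The polynomial $4z^2+Az-3A$ vanishes at $z=y$ and equals $\frac9{25}(2-A)^2$ at $z=y_1=(3+A)/5$. Therefore
$$
3+A-5y=\frac{9(2-A)^2}{5(4y_1+4y+A)}\le\frac{(2-A)^2}4 ,
$$
where I used $y_1\ge\frac45$, $y\ge\frac34$ and $A\ge1$. Since also $(3+2A+5y)(2+A)\ge105/4$,
$$
0\le G_{\min}-\Phi(y\mu_1)\le\frac{2\mu_1}{525}(A-1)^2(2-A)^2\le\frac{\mu_1}{4200}. \tag{21}
$$

## IV. Results

Hydrostatic pressure is uniform in any aggregate of cubic grains. The bounds therefore apply at each pressure, with the moduli $B(P)$, $\mu_1(P)$ and $\mu_2(P)$ of Ref. [1], as long as these are positive. They carry over to Young's modulus $9BG/(3B+G)$, which increases with $G$.

Table I lists the values obtained by substituting those moduli in the formulas above. For the Aluminum-bearing crystals, the uncertainty of the input exceeds the differences between the columns. The extra digits there serve only to compare the bounds.

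**Table I.** Bounds on the aggregate shear modulus, in GPa. $G_{\min}$ lies between the columns "New" and $G_V'$. The last two columns are lower bounds for statistically isotropic aggregates. The row at 1 GPa uses the pressure derivatives of Ref. [1]. All other rows are at zero pressure.

| System | $B$ | $\mu_1$ | $\mu_2$ | Reuss | New | $G_V'$ | HS | Eq. (12) |
|---|---|---|---|---|---|---|---|---|
| BCC Li | 15.1 | 0.40 | 11.1 | 0.95 | 1.40 | 2.63 | 1.60 | 1.69 |
| BCC Li, 1 GPa | 18.2 | 0.25 | 11.8 | 0.61 | 0.92 | 2.50 | 1.07 | 1.15 |
| FCC Li | 15.0 | 1.95 | 9.1 | 3.69 | 4.32 | 4.51 | 4.58 | 4.60 |
| Al | 82.4 | 29.65 | 38.4 | 34.35 | 34.53 | 34.55 | 34.63 | – |
| Al$_7$Li | 75.6 | 38.0 | 46.1 | 42.48 | 42.60 | 42.61 | 42.67 | – |
| Al$_3$Li | 69.1 | 53.1 | 40.7 | 44.89 | 45.11 | 45.16 | 45.25 | – |

For the three Lithium rows, "New" is Eq. (11) with $(s,\mu_0)=(0.13,0.394)$, $(0.13,0.247)$ and $(0.2,1.59)$. In each case $w_3$ is the largest $w_m$, so the bound is $\Phi(\mu_0)$. For the other rows, "New" is Eq. (10). The last column uses $(0.2,0.386)$, $(0.2,0.244)$ and $(0.06,1.904)$.

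The least possible shear modulus is now fixed to better than 0.2% for Al, Al$_7$Li and Al$_3$Li, and to better than 5% for FCC Li. In all four cases $G_V'$ lies below the HS lower bound. The lower bounds quoted in Ref. [1] for these crystals thus fail for some isotropic aggregates, while the new ones hold for all of them.

The gain is largest in BCC Li. At zero pressure the bound for arbitrary aggregates is 48% above the Reuss value, and Eq. (12) is more than 5% above the HS value.

Both gains grow toward the instability that Ref. [1] places near 2 GPa, where $\mu_1\to0$ while $B$ and $\mu_2$ remain finite. Take $s=\frac14$. Then (8) allows $\mu_0=\mu_1-O(\mu_1^2)$, and $\kappa\to0$, so that
$$
(w_0,w_1,w_2,w_3)\to\Big(\frac{64}{175},\frac{10}{21},\frac{16}{21},1\Big),\qquad\bar w\to\frac{2542}{4725}.
$$
In this limit $\Phi(\tau)\sim\frac52\mu_1+\frac32\tau$. Equations (11) and (12) give
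$$
\liminf\frac G{\mu_1}\ge
\begin{cases}
4&\text{for arbitrary aggregates},\\[2pt]
\frac52+\frac32\cdot\frac{4725}{2542}>5.28&\text{for statistically isotropic aggregates}.
\end{cases} \tag{22}
$$
The Reuss and HS bounds give $5/2$ and $19/4$, respectively.

## V. Summary

The Reuss bound on the shear modulus is not optimal for any anisotropic cubic crystal. Equations (10), (11) and (14) replace it and need no information about the grains. This supplies, for cubic crystals, an improved lower bound of the kind asked for in Ref. [7]. The least possible modulus is determined to second order in the anisotropy by (19), to one part in 4200 by (21), and exactly by (20), each in its stated range. Under the assumptions of Hashin and Shtrikman, Eq. (12) strictly improves their bound $G_1$ unless $\kappa_1=3-\frac23\sqrt{15}$.

The exact $G_{\min}$ of a general cubic crystal remains unknown, and the interval for BCC Li is still wide. I have not improved the Voigt bound or the second HS bound $G_2$. Nor do I claim to improve the bounds of Refs. [9,10] for the narrower classes of aggregates to which they apply.
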